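\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[textheight=640pt]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}_n}
\newcommand{\D}{\mathcal{D}_{n+1}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\sh}{\mathrm{sc}}
\newcommand{\cc}{\mathrm{cc}}
\renewcommand{\epsilon}{\varepsilon}

\title{Conditional validity of full conformal prediction sets\\ by a single swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{amann2025} proved that slightly inflated full conformal prediction sets are asymptotically conservative given the training data, uniformly in the nominal level, provided that the conformity score is stable and stochastically bounded. We give a self-contained proof of this theorem that takes about one page. It compares the conformal $p$-value with an oracle $p$-value and controls the difference by swapping one training point with an independent copy.

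The proof never uses stochastic boundedness, so stability alone is sufficient. The same lemma yields asymptotically exact coverage in the continuous case, as well as the corresponding results for Amann's shortcut formula and for $n$-fold cross-conformal prediction.
\end{abstract}

\section{Introduction}
\subsection{Background}
Full conformal prediction \citep{vovk2005} covers a new response with at least the nominal probability when one averages over the training data. This says little about the one training sample at hand: \citet{bian2023} constructed scores for which the coverage given the training data is close to $0$ with probability close to the nominal error level. \citet{liang2025} showed that algorithmic stability rules this out when the score is the absolute in-sample residual.

\citet[Theorem~3.5]{amann2025} obtained such a guarantee for general scores. In that theorem the distribution may change with the sample size, stability is required only in probability and only for the deletion of one point, and the conclusion is uniform in the nominal level. The score is also assumed to be stochastically bounded. The proof estimates the whole conditional distribution function of the test score. It then passes to quantiles by means of the L\'evy gauge of \citet{als2023}.

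\subsection{Contributions}
Our main contribution is a shorter proof of Amann's theorem (cf.\ Theorem~\ref{thm:main}). Whether the new response is covered depends on the empirical distribution of the scores only through one number, the conformal $p$-value. We therefore estimate this number and nothing else. No distance between distribution functions, no integration over thresholds, no truncation and no quantile inequality is needed. What remains is one second moment bound, which follows from one swap (cf.\ Lemma~\ref{lem:swap}).

The argument also removes the boundedness assumption. This carries over to the continuous case (cf.\ Theorem~\ref{thm:cont}) and to two computationally cheaper methods (cf.\ Theorem~\ref{thm:other}). A one-sided version of the same computation implies the finite sample inequalities of \citet{amann2025}, including their constants (cf.\ Theorem~\ref{thm:finite}).

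\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes the setting. The results for full conformal prediction are stated in Section~\ref{sec:fc}, and those for the cheaper methods in Section~\ref{sec:other}. Section~\ref{sec:disc} relates our argument to earlier ones. Appendix~\ref{sec:further} contains the finite sample bound and Appendix~\ref{sec:proofs} the proofs. The complete proof of the main theorem is Appendix~\ref{sub:main}, which relies on no other result.

\subsection{Notation}
We write $a_+=\max(a,0)$, and $\ind$ denotes an indicator. For a distribution function $H$ we put $H^{-1}(u)=\inf\{s\in\R: H(s)\ge u\}$, so that $H^{-1}(0)=-\infty$. A superscript $\backslash i$ on a data set means that its $i$-th point is deleted. All limits are for $n\to\infty$ unless stated otherwise.

\section{Setting}\label{sec:setting}
\subsection{The data}
We work in the framework of \citet{amann2025}. For each $n\ge2$, let $t_i=(y_i,x_i)$, $1\le i\le n+1$, be i.i.d.\ with law $P_n$ on $\mathcal Z_n=\mathcal Y_n\times\mathcal X_n$. Both the law and the space may depend on $n$ in an arbitrary way. The training data are $\T=(t_1,\dots,t_n)$, and $\D=(t_1,\dots,t_{n+1})$ includes the test point. Conditional probabilities are understood as integrals over the remaining data points.

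\subsection{The goal}
Given sets $PS_{n,\alpha}(\delta)$ with nominal error level $\alpha\in[0,1]$ and inflation $\delta\ge0$, we study their training conditional miscoverage
\[
M_n(\alpha,\delta)=\P\big(y_{n+1}\notin PS_{n,\alpha}(\delta)\mid\T\big).
\]
We call a method \emph{asymptotically uniformly conditionally conservative} if
\begin{equation}\label{eq:cons}
\P\Big(\sup_{\alpha\in[0,1]}\big[M_n(\alpha,\delta)-\alpha\big]\ge\epsilon\Big)\to0\qquad\text{for all }\delta>0\text{ and }\epsilon>0,
\end{equation}
and \emph{asymptotically uniformly conditionally valid} if
\begin{equation}\label{eq:valid}
\E\sup_{\alpha\in[0,1]}\big|M_n(\alpha,0)-\alpha\big|\to0.
\end{equation}
For all methods below, $M_n(\cdot,\delta)$ is a step function whose jumps lie in a fixed finite set. Hence these suprema are measurable.

\section{Full conformal prediction}\label{sec:fc}
A conformity score is a family of measurable maps $\C_m:\mathcal Z_n\times\mathcal Z_n^m\to\R$, which may depend on $n$ and are invariant under permutations of the $m$ training points in the second argument. For $y\in\mathcal Y_n$, let $\hat F_y$ be the empirical distribution function of the $n+1$ scores
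\[
S_i=\C_n\big(t_i,\D^{\backslash i}\big),\qquad 1\le i\le n+1,
\]
computed with $y$ in place of $y_{n+1}$. The $\delta$-inflated full conformal set is
\[
PS^{\fc}_{n,\alpha}(\delta)=\big\{y\in\mathcal Y_n:\ \C_n((y,x_{n+1}),\T)\le \hat F_y^{-1}(1-\alpha)+\delta\big\}.
\]

\begin{definition}[Stability]\label{def:stable}
The score is \emph{stable} if $\C_n(t_{n+1},\T)-\C_{n-1}(t_{n+1},\T^{\backslash n})\to0$ in probability.
\end{definition}

\begin{theorem}[Conservativeness under stability]\label{thm:main}
If the score is stable, then the full conformal sets satisfy \eqref{eq:cons}.
\end{theorem}

This is Theorem~3.5 of \citet{amann2025} without the hypothesis that $\C_n(t_{n+1},\T)$ is stochastically bounded.

The proof runs as follows. The response is missed exactly when few of the scores $S_i$ reach $S_{n+1}-\delta$. An oracle who knows $P_n$ would instead compute the probability that the score of a fresh point $t_0$ reaches $S_{n+1}$. This probability is a valid $p$-value given $\T$, at every level and without any assumption. So we only have to show that the conformal $p$-value is rarely much smaller than the oracle's. Stability provides this, because swapping $t_0$ with $t_1$ nearly turns the oracle's comparison into one of those made by conformal prediction.

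Exact coverage requires a condition that excludes near ties. We use the one from \citet{amann2025}.

\begin{definition}[Continuous case]
Assumption CC holds if, given $\T$, the score $\C_n(t_{n+1},\T)$ almost surely has a Lebesgue density $f_{\T}$, and the sequence $\|f_{\T}\|_\infty$ is stochastically bounded.
\end{definition}

\begin{theorem}[Validity in the continuous case]\label{thm:cont}
If the score is stable and CC holds, then the full conformal sets satisfy \eqref{eq:valid}.
\end{theorem}

This is Theorem~3.9 of \citet{amann2025}, again without boundedness of the score.

\section{The shortcut formula and cross-conformal prediction}\label{sec:other}
Let $R_i=\C_{n-1}(t_i,\T^{\backslash i})$ for $1\le i\le n$, and let $\hat G$ be the empirical distribution function of these values. The shortcut set of \citet{amann2025} and the inflated $n$-fold cross-conformal set (cf.\ \citealp{vovk2015}) are
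\begin{align*}
PS^{\sh}_{n,\alpha}(\delta)&=\big\{y:\ \C_n((y,x_{n+1}),\T)\le\hat G^{-1}(1-\alpha)+\delta\big\},\\
PS^{\cc}_{n,\alpha}(\delta)&=\Big\{y:\ 1+\sum_{i=1}^n\ind\big\{\C_{n-1}((y,x_{n+1}),\T^{\backslash i})\le R_i+\delta\big\}>\alpha(n+1)\Big\}.
\end{align*}

\begin{theorem}[The cheaper methods]\label{thm:other}
If the score is stable, then both methods satisfy \eqref{eq:cons}. If CC holds as well, then both satisfy \eqref{eq:valid}.
\end{theorem}

\citet[Theorem~4.2 and Proposition~5.2]{amann2025} shows that, for a stable score, \eqref{eq:cons} holds for one of the three methods if and only if it holds for the others, and likewise for \eqref{eq:valid} under CC. These equivalences need no separate proof now, since each of the equivalent statements is true under the same hypotheses.

\section{Discussion}\label{sec:disc}
\subsection{Comparison with the literature}
The only earlier proof of the main theorem in this generality that we know of is that of \citet{amann2025}. It first bounds the mean squared difference between the empirical and the conditional distribution function of the scores at each fixed threshold (Proposition~D.2 there). This bound is integrated over a truncated range of thresholds and converted into a bound on the L\'evy gauge (Lemma~D.3). A quantile inequality then gives coverage. The last two steps import results of \citet{als2023}, and the truncation is where boundedness enters. We use the single random threshold $S_{n+1}$, which makes both steps unnecessary. The term-by-term expansion of the square in the first step is replaced by the one-line identity \eqref{eq:swap}.

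\citet[Theorems~3.5 and~3.7]{liang2025} treat the in-sample residual and need no boundedness either. They add a growing number of auxiliary points and compare with a model fitted to the enlarged sample. Their asymptotic result accordingly assumes stability in mean at all larger sample sizes under the same distribution, which Definition~\ref{def:stable} does not provide. We add one point and never fit to a larger sample.

Training conditional bounds under uniform stability are given by \citet{pournaderi2024}, and for an online full conformal method by \citet{lrc2026}. \citet{cheng2026} use pairwise comparisons of scores and their conditional probabilities to analyze a different, sequential procedure.

For the Jackknife, \citet{als2023} show that boundedness of the prediction error is needed to keep the expected \emph{length} of the intervals bounded. This does not conflict with our results, which concern coverage only.

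\subsection{Origin of the ingredients}
Second moment bounds for the error estimates of stable rules go back to \citet{rogers1978} and \citet{devroye1979}. Lemma~\ref{lem:swap} is a relative of Lemma~9 of \citet{bousquet2002}, who also exchange a training point with a test point and replace indicators by Lipschitz ramps. Bounding a second moment through an exchangeable pair is a device from Stein's method \citep{stein1986,chatterjee2007}. The $p$-value form of conformal sets is standard \citep{vovk2005}. What we add is the application of these tools to the \emph{differences} $S_i-S_{n+1}$, which compares the two $p$-values directly.

\section{Summary}
For a stable score, one swap shows that the inflated conformal $p$-value is asymptotically no smaller than an oracle $p$-value that is valid given the training data. This proves the conditional coverage theorem of \citet{amann2025} at all levels simultaneously and without its boundedness assumption. The same comparison covers the continuous case, the shortcut formula and $n$-fold cross-conformal prediction.

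\appendix

\section{Further results}\label{sec:further}
Let $\xi$ be the change in $\C_n(t_{n+1},\T)$ when $t_1$ is replaced by an independent copy, and put $\beta_n=\E\min(1,|\xi|/\delta)$.

\begin{theorem}[Finite sample bound]\label{thm:finite}
For every score and all $\delta,\epsilon_1,\epsilon_2>0$, the full conformal sets satisfy
\[
\P\Big(\sup_{\alpha\in[0,1]}\big[M_n(\alpha,\delta)-\alpha\big]\ge\epsilon_1+\epsilon_2\Big)
\le\frac1{\epsilon_1^2\epsilon_2}\left(3\beta_n+\frac{\min(1/2,\ \E|S_1|/\delta)}{n+1}\right).
\]
\end{theorem}

This implies both inequalities in Theorem~A.1 of \citet{amann2025}. For the first, use $\beta_n\le\E|\xi|/\delta$ and the second entry of the minimum. For the second, which involves a truncation level $K>0$, use $\beta_n\le\E\min(2K+3\delta,|\xi|)/\delta$ and $1/2\le(2K+3\delta)/(2\delta)$. Its tail term $\P(|S_{n+1}|\ge K)$ is not needed.

\section{Proofs}\label{sec:proofs}
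\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}
Let $t_0\sim P_n$ be independent of $\D$ and put $S_0=\C_n(t_0,\T)$. For a function $X$ of $(t_0,\dots,t_{n+1})$, let $X'$ be its value after $t_0$ and $t_1$ have been swapped. Then $\E X'=\E X$. Fix $\delta>0$, and define the metric $d(a,b)=\min(1,|a-b|/\delta)$ and the number
\[
\beta_n=\E\,d(S_{n+1},S_{n+1}').
\]
If the score is stable, then $S_{n+1}$ and $S_{n+1}'$ both differ from $\C_{n-1}(t_{n+1},\T^{\backslash1})$ by terms that tend to $0$ in probability. Hence $\beta_n\to0$ by bounded convergence.

\begin{lemma}\label{lem:swap}
Let $\phi:\R\to[0,1]$ be $(1/\delta)$-Lipschitz. Put $Y_i=\phi(S_i-S_{n+1})$ for $0\le i\le n$, and
\[
Z=\E(Y_0\mid\D),\qquad W=Z-\frac1n\sum_{i=1}^nY_i .
\]
Then $\E W^2\le 1/n+6\beta_n$.
\end{lemma}

\begin{proof}
The variable $W$ is a function of $\D$, and it is symmetric in $t_1,\dots,t_n$. Therefore $\E(WZ)=\E(WY_0)$ and $\E(WY_i)=\E(WY_1)$ for $1\le i\le n$. Applying the swap to $WY_0$ and using $|Y_0'|,|W|\le1$, we obtain
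\begin{equation}\label{eq:swap}
\E W^2=\E(WY_0-WY_1)=\E(W'Y_0'-WY_1)\le\E|W'-W|+\E|Y_0'-Y_1|.
\end{equation}

Since the data are i.i.d.\ and $\C_n$ is symmetric, replacing one training point of a score by a fresh one moves the score by $\beta_n$ in expected $d$-distance. Moreover, $|\phi(a-b)-\phi(\tilde a-\tilde b)|\le d(a,\tilde a)+d(b,\tilde b)$. So one such replacement in each of the two scores inside $\phi$ costs at most $2\beta_n$ in mean. This gives
\begin{equation}\label{eq:three}
\E|Y_i'-Y_i|\le2\beta_n\ \ (2\le i\le n),\qquad \E|Z'-Z|\le2\beta_n,\qquad\E|Y_0'-Y_1|\le2\beta_n .
\end{equation}
Indeed, in the first case $t_0$ replaces $t_1$ in both scores. In the second, the same happens under the integral $Z=\int\phi(\C_n(t,\T)-S_{n+1})\,dP_n(t)$. In the third, $S_0'=\C_n(t_1,(t_0,t_2,\dots,t_n))$ is $S_1$ with $t_0$ replacing $t_{n+1}$, and $S_{n+1}'$ is $S_{n+1}$ with $t_0$ replacing $t_1$.

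As $|Y_1'-Y_1|\le1$, it follows that $\E|W'-W|\le1/n+4\beta_n$, and \eqref{eq:swap} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A number exceeds the empirical $(1-\alpha)$-quantile of a list if and only if a fraction of at least $1-\alpha$ of the list lies strictly below it. Applied to the number $S_{n+1}-\delta$, this shows that
\[
y_{n+1}\notin PS^{\fc}_{n,\alpha}(\delta)\quad\Longleftrightarrow\quad
p:=\frac{1+\sum_{i=1}^n\ind\{S_i-S_{n+1}\ge-\delta\}}{n+1}\le\alpha .
\]
Given $\T$, the scores $S_0$ and $S_{n+1}$ are i.i.d. Hence the oracle $p$-value $\pi=\P(S_0\ge S_{n+1}\mid\D)$ satisfies\footnote{We have $\pi=G(S_{n+1})$ with $G(s)=\P(S_0\ge s\mid\T)$. If the set $\{s:G(s)\le u\}$ is nonempty, it is an increasing union of half-lines $[s_k,\infty)$, each of conditional probability $G(s_k)\le u$.}
\[
\P(\pi\le u\mid\T)\le u\qquad\text{for all }u\ge0.
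\]
Apply Lemma~\ref{lem:swap} to the ramp $\phi(u)=\min(1,(1+u/\delta)_+)$. Since $\ind\{u\ge0\}\le\phi(u)\le\ind\{u\ge-\delta\}$, and since $(1+k)/(n+1)\ge k/n$ for $k\le n$, we have
\[
p\ \ge\ \frac1n\sum_{i=1}^nY_i\ =\ Z-W\ \ge\ \pi-W.
\]
Thus, for any $\epsilon>0$, the event $p\le\alpha$ forces $\pi\le\alpha+\epsilon$ or $W>\epsilon$. Consequently,
\begin{equation}\label{eq:final}
\sup_{\alpha\in[0,1]}\big[M_n(\alpha,\delta)-\alpha\big]\le\epsilon+\P(W>\epsilon\mid\T).
\end{equation}
By Markov's inequality, the left-hand side is at least $2\epsilon$ with probability at most
\[
\frac{\P(W>\epsilon)}{\epsilon}\le\frac{\E W^2}{\epsilon^3}\le\frac{1/n+6\beta_n}{\epsilon^3}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cont} and~\ref{thm:other}}
We treat the three methods together. For $1\le i\le n$, put
\[
\Delta_i^{\fc}=S_i-S_{n+1},\qquad\Delta_i^{\sh}=R_i-S_{n+1},\qquad\Delta_i^{\cc}=R_i-\C_{n-1}(t_{n+1},\T^{\backslash i}).
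\]
Fix one method and drop the superscript. For $\delta\ge0$, let $N(\delta)$ be the number of indices $i$ with $\Delta_i\ge-\delta$. Let $p(\delta)=N(\delta)/n$ for the shortcut formula and $p(\delta)=(1+N(\delta))/(n+1)$ for the other two methods. As before, $y_{n+1}$ is missed if and only if $p(\delta)\le\alpha$. In all cases $0\le p(\delta)-N(\delta)/n\le1/n$.

Both $S_i-R_i$ and $S_{n+1}-\C_{n-1}(t_{n+1},\T^{\backslash i})$ have the law of the difference in Definition~\ref{def:stable}. For fixed $\delta>0$ and $\phi$ as in Lemma~\ref{lem:swap}, we therefore have $\max_i\E|\phi(\Delta_i)-Y_i|\to0$. Together with the lemma, this shows that
\[
W_\phi:=\E\big(\phi(S_0-S_{n+1})\mid\D\big)-\frac1n\sum_{i=1}^n\phi(\Delta_i)\qquad\text{satisfies}\qquad\E|W_\phi|\to0.
\]

\emph{General case.} For the ramp $\phi$ we have $p(\delta)\ge\pi-W_\phi$. So \eqref{eq:final} holds with $W_\phi$ in place of $W$, and Markov's inequality gives \eqref{eq:cons}.

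\emph{Continuous case.} Let $\phi$ be the ramp and $\psi(u)=\phi(u-\delta)$. Then $\psi(u)\le\ind\{u\ge0\}\le\phi(u)$ and $\phi(u)-\psi(u)\le\ind\{|u|\le\delta\}$. Bounding the indicators in $N(0)$ and in $\pi$ by $\psi$ and $\phi$ yields
\[
|p(0)-\pi|\le\frac1n+|W_\phi|+|W_\psi|+\P\big(|S_0-S_{n+1}|\le\delta\mid\D\big).
\]
Under CC, the last term is at most $\min(1,2\delta\|f_{\T}\|_\infty)$. Taking expectations and letting first $n\to\infty$ and then $\delta\to0$, we get $\E|p(0)-\pi|\to0$.

Under CC, $\pi$ is also exactly uniform on $[0,1]$ given $\T$. Hence, for every $\epsilon>0$,
\[
\sup_{\alpha\in[0,1]}|M_n(\alpha,0)-\alpha|\le\epsilon+\P\big(|p(0)-\pi|>\epsilon\mid\T\big).
\]
The expectation of the right-hand side tends to $\epsilon$, which proves \eqref{eq:valid}.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}
We repeat the argument of Appendix~\ref{sub:main} with the ramp $\phi$, keeping only positive parts. Let
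\[
U=Z-\frac{1+\sum_{i=1}^nY_i}{n+1},\qquad V=U_+\in[0,1].
\]
Then $p\ge\pi-V$, so \eqref{eq:final} holds with $V$ in place of $W$ and $\epsilon=\epsilon_1$. The probability in the theorem is thus at most $\E V^2/(\epsilon_1^2\epsilon_2)$. As in \eqref{eq:swap}, and because $V(Y_0-1)\le0$,
\[
\E V^2=\E(VU)\le\frac n{n+1}\,\E(V'Y_0'-VY_1)\le\E(V'-V)_++\E(Y_0'-Y_1)_+ .
\]
The swap changes the sign of $V'-V$. By \eqref{eq:three} and the bound $\E|Y_1'-Y_1|\le\beta_n+\min(1,2\E|S_1|/\delta)$, we get
\[
\E(V'-V)_+=\tfrac12\E|V'-V|\le\tfrac12\E|U'-U|\le2\beta_n+\frac{\min(1/2,\ \E|S_1|/\delta)}{n+1}.
\]
Since $\phi$ is nondecreasing,
\[
(Y_0'-Y_1)_+\le\min\big(1,(S_0'-S_1)_+/\delta\big)+\min\big(1,(S_{n+1}-S_{n+1}')_+/\delta\big).
\]
Both differences on the right have the law of $\xi$, which is symmetric about $0$. Each summand therefore has mean $\beta_n/2$. Adding the bounds completes the proof.\qed

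\end{document}
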